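# Simplicial cohomology of regular semigroup algebras and their maximal subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gourdeau, Grønbæk and White proved that, in positive degrees, the simplicial cohomology of a Rees semigroup algebra is that of the underlying group algebra. We determine exactly which regular semigroups $S$ admit such a reduction. The simplicial and cyclic (co)homology of $\ell^1(S)$ is computed by the maximal subgroups of $S$ if and only if there is a $k$ such that the $k$th power of every element lies in a subgroup. The isomorphisms are then isometric. If $S$ has no bicyclic subsemigroup, the same condition characterizes weak amenability of $\ell^1(S)$. We also show that every regular semigroup algebra is H-unital.

## 1. Introduction

### 1.1 Notation

For a semigroup $S$, the Hochschild complex of $\ell^1(S)$ is $C_n(S)=\ell^1(S^{n+1})$. Its face maps are
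$$d_r(s_0,\dots,s_n)=(s_0,\dots,s_rs_{r+1},\dots,s_n)\quad(r<n),\qquad d_n(s_0,\dots,s_n)=(s_ns_0,s_1,\dots,s_{n-1}).$$
Put
$$b=\sum_{r=0}^n(-1)^rd_r,\qquad b'=\sum_{r=0}^{n-1}(-1)^rd_r,\qquad t(s_0,\dots,s_n)=(-1)^n(s_n,s_0,\dots,s_{n-1}),$$
and let $\delta$ be the adjoint of $b$. The complex $(C_*(S),b)$ and its dual give the *simplicial* homology and cohomology
$$HH_n(S)=\mathcal H_n(\ell^1(S),\ell^1(S)),\qquad HH^n(S)=\mathcal H^n(\ell^1(S),\ell^1(S)^*).$$
The complex $C_*(S)/(1-t)C_*(S)$ and its dual give the *cyclic* groups $HC_n(S)$ and $HC^n(S)$. All these spaces carry quotient seminorms. The algebra $\ell^1(S)$ is *weakly amenable* if $HH^1(S)=0$, and *cyclically amenable* if $HC^1(S)=0$.

Let $S^1$ be $S$ with a new identity adjoined, and let $E(S)$ be the set of idempotents of $S$. The semigroup is *regular* if $a\in aSa$ for all $a\in S$. The maximal subgroup $G_e$ at $e\in E(S)$ is the group of units of $eSe$. Two idempotents $e,f$ are $\mathcal D$-related exactly when there are $u\in eSf$ and $v\in fSe$ with $uv=e$ and $vu=f$ [Ho, §2.3].

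Choose an idempotent $e_D$ in each $\mathcal D$-class $D$ that contains one, and put $G_D=G_{e_D}$. We study the inclusion
$$\iota:\ C^{\rm gp}_*(S):=\ell^1\text{-}\bigoplus_D C_*(G_D)\longrightarrow C_*(S).$$
The dual of $C^{\rm gp}_*(S)$ is the $\ell^\infty$-product of the simplicial cochain complexes of the algebras $\ell^1(G_D)$, and $\iota^*$ is restriction of cochains.

The *index* $\operatorname{ind}a\in\{1,2,\dots,\infty\}$ is the least $k\ge 1$ such that $a^k$ lies in a subgroup. We call $S$ an *epigroup* if every index is finite. We say that $S$ has *bounded index* if $\sup_a\operatorname{ind}a<\infty$.

### 1.2 Previous results

To my knowledge, a reduction to maximal subgroups in all degrees was previously known for the following classes.

* **Rees semigroups.** The main result of Gourdeau, Grønbæk and White [GGW] is that $HH^n(S)\cong HH^n(G)$ for $n\geq1$ when $S$ is a Rees semigroup over $G$. They prove the same for homology, and show that $\ell^1(S)$ is H-unital.
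* **Clifford semigroups.** Choi treated semilattices in [Ch1] and proved a disintegration theorem for strong semilattices of Banach algebras in [Ch2]. It shows that $\iota$ is a homotopy equivalence for Clifford semigroups. More generally, it reduces a strong semilattice of semigroups to its components.
* **Bands.** Choi, Gourdeau and White [CGW] proved that $HH^n(S)=0$ for $n\geq 1$ when every element of $S$ is idempotent. They also computed the cyclic cohomology and proved H-unitality.

In degree one, group algebras are weakly amenable [J, DG], as are Clifford and Rees semigroup algebras [BD]. For weak amenability in the case of completely regular semigroups, see [Bl]. The bicyclic and Cuntz semigroups, which are regular but are not epigroups, were treated individually in [GW1, GW2].

There are also related results that do not involve norms. Kudryavtseva [Ku] described conjugacy in regular epigroups, which is the algebraic degree-zero case of our problem. The Hochschild homology of generalized Reedy categories is computed in [Re].

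### 1.3 New results

Our method needs less than regularity. Call $S$ *right supported* if for each $a\in S$ there is $a^*\in E(S)$ such that
$$axf=ax\iff a^*xf=a^*x\qquad(x\in S^1,\ f\in E(S)).\tag{1}$$
This is the one-sided form of "weakly abundant with the congruence condition". Every regular semigroup is right supported: if $aa'a=a$, take $a^*=a'a$. So is every abundant semigroup, since there one can choose $a^*$ with $ax=ay\iff a^*x=a^*y$ for all $x,y\in S^1$.

**Theorem A.** *Let $S$ be a regular semigroup or, more generally, a right supported semigroup. The following are equivalent.*

(a) *$S$ has bounded index.*

(b) *There are a contractive chain map $\rho:C_*(S)\to C_*^{\rm gp}(S)$ and bounded operators $h_n:C_n(S)\to C_{n+1}(S)$ with $\rho\iota=1$ and $1-\iota\rho=bh+hb$.*

(c) *In every degree, $\iota$ induces isometric isomorphisms on simplicial homology, simplicial cohomology, cyclic homology and cyclic cohomology.*

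(d) *$\iota$ induces a surjection onto $HH_0(S)$.*

(e) *Restriction $\iota^*$ is injective on $HH^0(S)$ and on $HH^1(S)$.*

*If all indices are at most $k$, the bound on $\|h_n\|$ can be taken to depend only on $n$ and $k$.*

Without a bound on the index, the following remains true.

**Theorem B.** *Let $S$ be right supported.*

(i) *The complex $(C_*(S),b')$ has a bounded contracting homotopy. In particular, $\ell^1(S)$ is H-unital.*

(ii) *The map $\iota$ induces isomorphisms on reduced homology $\ker b/\overline{\operatorname{im}b}$ in all degrees if and only if $S$ is an epigroup. These isomorphisms are then isometric.*

**Corollary C.** *Let $S$ be right supported and of bounded index.*

(i) *$\ell^1(S)$ is weakly amenable.*

(ii) *$HH^2(S)$ is a Banach space, isometric to the $\ell^\infty$-product of the spaces $HH^2(G_D)$.*

(iii) *If only finitely many $G_D$ are non-amenable, then*
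$$HH^n(S)\cong\bigoplus_{G_D\text{ non-amenable}}HH^n(G_D)\qquad(n\ge1).$$
*In particular, these groups vanish if all subgroups of $S$ are amenable.*

**Theorem D.** *Let $S$ be a regular semigroup with no bicyclic subsemigroup. Then*
$$\ell^1(S)\text{ is weakly amenable}\iff\ell^1(S)\text{ is cyclically amenable}\iff S\text{ has bounded index}.$$
*The hypothesis on bicyclic subsemigroups cannot be dropped: there is an inverse monoid which contains the bicyclic monoid, is not an epigroup, and has a weakly amenable $\ell^1$-algebra.*

These results concern simplicial and cyclic (co)homology. We do not consider the general induced coefficient modules that also appear in [GGW].

### 1.4 Examples

1. A Rees semigroup over $G$ is regular, and each element either lies in a subgroup or has square zero. Its groups $G_D$ are $G$ and the trivial group. So the main result of [GGW] is a case of Theorem A with index at most $2$ and two $\mathcal D$-classes.

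2. Index $1$ means that $S$ is completely regular, that is, a union of groups. Theorem A applies to all such semigroups, with no strong semilattice hypothesis. Bands and Clifford semigroups are special cases.

3. Every regular semigroup $S$ of $d\times d$ matrices over a field $F$ has index at most $d$. Indeed, $g=a^d$ has the same kernel and image as $g^2$. Hence, if $z\in S$ satisfies $g^2zg^2=g^2$, then $g=g^2zg=gzg^2$. Now apply Green's theorem [Ho, Theorem 2.2.5]:
$$gS^1=g^2S^1\ \text{ and }\ S^1g=S^1g^2\quad\Longrightarrow\quad g\text{ lies in a subgroup of }S.\tag{2}$$
In particular, for the full multiplicative monoid of matrices,
$$HH^n(M_d(F))\cong\bigoplus_{r=0}^d HH^n(GL_r(F))\qquad(n\ge0).$$

4. Let $S$ consist of the order-preserving bijections between finite subsets of $\mathbb N$. This is a locally finite inverse semigroup whose subgroups are all trivial. The shift $\{1,\dots,m\}\to\{2,\dots,m+1\}$ has index $m+1$. By Theorem B, the reduced homology vanishes in positive degrees. By Theorem D, however, $HH^1(S)\ne0$. So Theorem A is not a formal consequence of the finite case.

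### 1.5 Method

Regard $(s_0,\dots,s_n)$ as a cycle of maps. We restrict each map to the image of the $k$th power of the composite around the cycle. In §3 we show that this operation is homotopic to the identity, by a finite formula that does not depend on $S$. If all indices are at most $k$, the restricted maps are invertible, and §4 moves them into the groups $G_D$.

The formula comes from the method of acyclic models [EM]. The idea of using universal formulas to obtain norm bounds for semigroup algebras appears in [Ch1, Ch2], where the models are finite free semilattices. Our models are complexes of periodic paths in a half-plane.

## 2. Supports and H-unitality

Let $S$ be right supported. Taking $x=1$ and $f=a^*$ in (1) gives $aa^*=a$. If $a\in G_e$, then $a^*=e$ satisfies (1), because $a=ae$ and $e=a^{-1}a$.

We fix the map $a\mapsto a^*$ so that **$a^*=e$ whenever $a\in G_e$**. When $S$ is regular, we also arrange that $a^*\in Sa$ for all $a$. Put $1^*=1$.

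**Lemma 1.** *If $ax=yc$ in $S^1$, then $a^*xc^*=a^*x$.*

*Proof.* This is trivial if $c=1$. Otherwise $axc^*=ycc^*=ax$. If $a=1$ this is the claim, and if $a\neq1$ the claim follows from (1). ∎

*Proof of Theorem B(i).* In this proof write basis elements as $s=(s_1,\dots,s_m)$ with $m\ge1$. Then $b'=\sum_{r=1}^{m-1}(-1)^{r-1}\mu_r$, where $\mu_r$ multiplies entries $r$ and $r+1$.

Put $q_0=1$, $q_j=(s_1\cdots s_j)^*$ and $y_j=q_{j-1}s_j$. Lemma 1 gives $y_jq_j=y_j$, and hence $y_jy_{j+1}=q_{j-1}s_js_{j+1}$. For $1\le j\le m$ define
$$\sigma_j(s)=(y_1,\dots,y_j,q_j,s_{j+1},\dots,s_m),\qquad V_j(s)=(y_1,\dots,y_j,s_{j+1},\dots,s_m).$$
Then $V_1=1$, and for $1\le r\le m$,
$$\mu_r\sigma_j=\begin{cases}\sigma_{j-1}\mu_r&r<j,\\ V_j&r=j,\\ V_{j+1}&r=j+1,\\ \sigma_j\mu_{r-1}&r>j+1.\end{cases}$$
So $\sigma=\sum_{j=1}^m(-1)^{j-1}\sigma_j$ has norm at most $m$ and satisfies
$$b'\sigma+\sigma b'=\sum_{j=1}^mV_j-\sum_{j=1}^{m-1}V_{j+1}=1.\qquad∎$$

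## 3. A universal homotopy

Given $s=(s_0,\dots,s_n)\in S^{n+1}$, extend the entries periodically by $s_{i+n+1}=s_i$. The *loops* of $s$ are the elements
$$a_i=s_is_{i+1}\cdots s_{i+n}.$$
They satisfy $a_is_i=s_ia_{i+1}$. For $S$ right supported and $k\geq1$, define a linear contraction $T_k$ on $C_n(S)$ by
$$T_k(s)=\big((a_0^k)^*s_0,\ (a_1^k)^*s_1,\ \dots,\ (a_n^k)^*s_n\big).$$

**Proposition 2.** *There are constants $c(n,k)$ such that, for every right supported semigroup $S$ and every $k\ge1$, there are operators $Q^k_n:C_n(S)\to C_{n+1}(S)$ with*
$$1-T_k=bQ^k+Q^kb,\qquad \|Q^k_n\|\le c(n,k).$$

No assumption on indices is made here. The proof occupies the rest of this section.

### 3.1 The models

Let $P=\{(i,j)\in\mathbb Z^2:i\le j\}$, ordered coordinatewise. It is closed under the coordinatewise maximum $\vee$. For $p=(i,j)$ and $q=(i',j')$ in $P$, write
$$p\to q\quad\text{if}\quad p\le q\ \text{ and }\ i<j'.$$
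Thus $p\le q$ implies $p\to q$, except when $p=q$ lies on the diagonal. If $p\to q\le q'$, then $p\to q'$. In particular, $\to$ is transitive.

Fix $n\ge0$ and put $\tau(i,j)=(i+n+1,j+n+1)$. Let $K^n_m$ be the free abelian group on the tuples $[p_0,\dots,p_m]$ satisfying
$$p_0\to p_1\to\dots\to p_m\to\tau p_0.$$
Call such tuples *admissible*. Deleting an entry preserves admissibility. So $K^n_*$ is a chain complex with $\partial=\sum_r(-1)^r\partial_r$, where $\partial_r$ deletes $p_r$.

**Lemma 3.** *In $K^n_*$, every cycle of positive degree is a boundary. So is every $0$-chain whose coefficients sum to zero.*

*Proof.* For $\nu\in\mathbb Z$ put $c_\nu=(\nu,\nu+1)$ and $f_\nu(p)=p\vee c_\nu$. If $i<j'$, then $\max(i,\nu)<\max(j',\nu+1)$. Hence $f_\nu$ preserves $\to$. Since $c_\nu\le c_{\nu+1}\le\tau c_\nu$, we have
$$f_\nu(\tau p)\le f_{\nu+1}(\tau p)\le\tau f_\nu(p).\tag{3}$$
So $f_\nu$, applied to each entry, preserves admissibility and defines a chain map of $K^n_*$.

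Write $f=f_\nu$ and $g=f_{\nu+1}$, and set
$$\pi[p_0,\dots,p_m]=\sum_{r:\ fp_r\ne gp_r}(-1)^r[fp_0,\dots,fp_r,gp_r,\dots,gp_m].$$
Each tuple in this sum is admissible. Indeed, $fp_r\to gp_r$ because $fp_r\le gp_r$ and the two are distinct. Also $gp_m\to g\tau p_0\le\tau fp_0$ by (3).

In $\partial\pi+\pi\partial$, the terms in which an entry other than the doubled one is deleted cancel in pairs, as for the usual prism operator. The restriction on $r$ does not affect this cancellation, since it depends only on the doubled entry. What remains is
$$\sum_{r:\ fp_r\ne gp_r}\Big([fp_0,\dots,fp_{r-1},gp_r,\dots,gp_m]-[fp_0,\dots,fp_r,gp_{r+1},\dots,gp_m]\Big).$$
The difference in parentheses is zero when $fp_r=gp_r$. We may therefore sum over all $r$, and the sum telescopes. Thus $\partial\pi+\pi\partial=g-f$, and all the $f_\nu$ are chain homotopic.

Let $z$ be a chain as in the statement. It involves only finitely many points of $P$. So $f_\nu z=z$ when $\nu$ is sufficiently negative. When $\nu$ is sufficiently positive, $f_\nu z$ lies in the span of the constant tuples $[c_\nu,\dots,c_\nu]$. These are all admissible, since $c_\nu$ is off the diagonal, and they form the chain complex of a point. So $f_\nu z$ is a boundary, and therefore $z$ is a boundary. ∎

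### 3.2 Evaluation in a semigroup

Fix $s\in S^{n+1}$, extended periodically. For $i\le j$ put $s(i,j)=s_{i+1}\cdots s_j$, with $s(i,i)=1$. For $p=(i,j)\to q=(i',j')$ define
$$F_s(p,q)=s(i,j)^*\,s(j,j').$$
Since $i<j'$, at least one factor lies in $S$. So $F_s(p,q)\in S$. Clearly $F_s(\tau p,\tau q)=F_s(p,q)$.

We have $s(i,j)\,s(j,j')=s(i,i')\,s(i',j')$. By Lemma 1, it follows that $F_s(p,q)\,s(i',j')^*=F_s(p,q)$. Therefore
$$F_s(p,q)F_s(q,q')=F_s(p,q')\qquad(p\to q\to q').\tag{4}$$
Define $\operatorname{ev}_s:K^n_m\to C_m(S)$ by
$$\operatorname{ev}_s[p_0,\dots,p_m]=\big(F_s(\tau^{-1}p_m,p_0),\ F_s(p_0,p_1),\ \dots,\ F_s(p_{m-1},p_m)\big).$$
By (4) and $\tau$-invariance, $d_r\operatorname{ev}_s=\operatorname{ev}_s\partial_r$ for $0\le r\le m$. So $\operatorname{ev}_s$ is a chain map.

Now let $n\geq1$ and $0\le r\le n$. Let $\theta_r:\mathbb Z\to\mathbb Z$ be the increasing injection that maps $\{0,\dots,n-1\}$ onto $\{0,\dots,n\}\setminus\{r\}$ and satisfies $\theta_r(i+n)=\theta_r(i)+n+1$. Acting on both coordinates of $P$, it preserves $\to$ and intertwines the two translations. It therefore defines a chain map $\theta_r:K^{n-1}_*\to K^n_*$.

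The definition of the faces gives $(d_rs)(i,j)=s(\theta_ri,\theta_rj)$. Hence
$$\operatorname{ev}_s\theta_r=\operatorname{ev}_{d_rs}.\tag{5}$$
The maps $\theta_r$ are the periodic extensions of the usual coface maps, so they satisfy the cosimplicial identities. Thus $\Theta=\sum_{r=0}^n(-1)^r\theta_r$ satisfies $\Theta^2=0$ and $\partial\Theta=\Theta\partial$.

### 3.3 Proof of Proposition 2

For $k\geq0$ let $\alpha^k_n\in K^n_n$ be the admissible tuple $[p_0,\dots,p_n]$ with
$$p_i=(i-k(n+1),\ i).$$
Since $\theta_r(i-kn)=\theta_r(i)-k(n+1)$, we have $\partial_r\alpha_n^k=\theta_r\alpha^k_{n-1}$. Since $s(i-1-k(n+1),\,i-1)=a_i^k$, we have
$$\operatorname{ev}_s\alpha^0_n=s,\qquad \operatorname{ev}_s\alpha_n^k=T_k(s)\quad(k\geq1).$$

Fix $k\geq1$ and put $\gamma_n=\alpha_n^0-\alpha_n^k$. Then $\partial\gamma_n=\Theta\gamma_{n-1}$ for $n\ge1$. We construct $w_n\in K^n_{n+1}$ inductively so that
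$$\partial w_n=\gamma_n-\Theta w_{n-1},\qquad w_{-1}=0.\tag{6}$$
The coefficients of $\gamma_0$ sum to zero, so $w_0$ exists by Lemma 3. For $n\geq1$,
$$\partial(\gamma_n-\Theta w_{n-1})=\Theta(\gamma_{n-1}-\partial w_{n-1})=\Theta^2w_{n-2}=0,$$
so $w_n$ exists, again by Lemma 3.

Each $w_n$ is a finite integral combination of tuples, chosen without reference to $S$. Let $c(n,k)$ be the sum of the absolute values of its coefficients, and put
$$Q^k_n(s)=\operatorname{ev}_s(w_n).$$
Since $\operatorname{ev}_s$ sends tuples to basis vectors, $\|Q^k_n(s)\|\le c(n,k)$. So $Q^k_n$ extends to an operator on $\ell^1(S^{n+1})$ with that bound. Applying $\operatorname{ev}_s$ to (6) and using (5) gives
$$bQ^k_n(s)=s-T_k(s)-Q^k_{n-1}(bs).\qquad∎$$

## 4. Retraction onto the maximal subgroups

The following facts are standard; compare [AKKM, §4]. We include the proofs.

**Lemma 4.** *Let $S$ be any semigroup.*

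(i) *If $a^k\in G_e$, $c^k\in G_f$ and $ax=xc$, then $ex=xf$.*

(ii) *If $a^k\in G_e$, then $ea=ae\in G_e$, and $a^m\in G_e$ for all $m\ge k$. Thus $e$ depends only on $a$, and we write $e=a^\omega$.*

(iii) *$\operatorname{ind}(yx)\le\operatorname{ind}(xy)+1$ for all $x,y\in S$.*

*Proof.* (i) Put $g=a^k$ and $h=c^k$, so that $gx=xh$. From $ex=g^{-1}xh$ we get $exf=ex$. From $xf=gxh^{-1}$ we get $exf=xf$.

(ii) Taking $c=x=a$ in (i) gives $ea=ae\in eSe$. The element $(ea)^k=a^k$ is a unit of $eSe$, so $ea$ is a unit. For $m\geq k$ we have $a^m=(ea)^m$.

(iii) Suppose $(xy)^k\in G_e$, and put $g=exy\in G_e$. Since $g^{-1}xy=e$, the map $z\mapsto yzg^{-1}x$ is a homomorphism $G_e\to S$. Its image is a subgroup containing $yg^kx=(yx)^{k+1}$. ∎

Let $S$ be an epigroup and let $s\in S^{n+1}$ have loops $a_i$. Put $e_i=a_i^\omega$. By Lemma 4,
$$x_i:=e_is_i=s_ie_{i+1}\in e_iSe_{i+1}.$$
Define a linear contraction $R$ on $C_n(S)$ by $R(s)=(x_0,\dots,x_n)$. If $S$ is also right supported, our choice of supports gives
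$$T_k(s)=R(s)\qquad\text{whenever }k\ge\max_i\operatorname{ind}a_i.\tag{7}$$

**Proposition 5.** *Let $S$ be an epigroup. There is a contraction $\rho:C_*(S)\to C^{\rm gp}_*(S)$ that commutes with all face maps and with $t$, and satisfies $\rho\iota=1$. There are also operators $L:C_n(S)\to C_{n+1}(S)$ of norm at most $n+1$ with*
$$bL+Lb=\iota\rho-R.$$

*Proof.* We have $x_i\cdots x_{i+n}=e_ia_i\in G_{e_i}$. Put $z=x_{i+1}\cdots x_{i+n}$, or $z=e_i$ if $n=0$. Then $x_iz\in G_{e_i}$ and $zx_i\in G_{e_{i+1}}$. The elements $y=z(x_iz)^{-1}$ and $y'=(zx_i)^{-1}z$ lie in $e_{i+1}Se_i$, and satisfy $x_iy=e_i$ and $y'x_i=e_{i+1}$. Hence $y'=y'x_iy=y$. So $x_i$ has a two-sided inverse in $e_{i+1}Se_i$. In particular, all the $e_i$ lie in one $\mathcal D$-class $D$.

For every class $D$ and every idempotent $e\in D$, choose $u_e\in e_DSe$ and $v_e\in eSe_D$ with $u_ev_e=e_D$ and $v_eu_e=e$. Take $u_{e_D}=v_{e_D}=e_D$. Write $u_i=u_{e_i}$ and $v_i=v_{e_i}$. By the previous paragraph,
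$$g_i:=u_ix_iv_{i+1}\in G_D.$$
Define $\rho(s)=(g_0,\dots,g_n)$.

Clearly $\rho$ is contractive, $\rho t=t\rho$ and $\rho\iota=1$. The loops of $d_rs$ are those of $s$, in the same cyclic order, with $a_{r+1}$ removed. Moreover,
$$x_rx_{r+1}=e_rs_rs_{r+1},\qquad g_rg_{r+1}=u_rx_rx_{r+1}v_{r+2}.$$
So $R$ and $\rho$ commute with all faces.

For $0\le r\le n$ put
$$L_r(s)=(u_0x_0,\ x_1,\dots,x_r,\ v_{r+1},\ g_{r+1},\dots,g_n).$$
Using $v_ig_i=x_iv_{i+1}$ and $g_nu_0=u_nx_n$, we obtain $d_0L_0=\iota\rho$, $d_{n+1}L_n=R$, and
$$d_iL_r=L_{r-1}d_i\ \ (i<r),\qquad d_{r+1}L_r=d_{r+1}L_{r+1}\ \ (r<n),\qquad d_iL_r=L_rd_{i-1}\ \ (i>r+1).$$
Hence $L=\sum_{r=0}^n(-1)^rL_r$ satisfies $bL+Lb=\iota\rho-R$. ∎

## 5. Proofs of Theorems A and B(ii)

Let $\Gamma$ be the graph with vertex set $S$ in which $xy$ is joined to $yx$ for all $x,y\in S$. The indicator function of a component of $\Gamma$ annihilates $bC_1(S)$. Proposition 2 in degree zero therefore shows that
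$$a\ \text{ and }\ (a^k)^*a\ \text{ lie in the same component of }\Gamma\qquad(a\in S,\ k\ge1).\tag{8}$$
Let $\chi$ be the indicator function of the set of elements of infinite index. By Lemma 4(iii), $\delta\chi=0$. Also $\iota^*\chi=0$.

### Proof of Theorem A

**(a)⇒(b).** Suppose all indices are at most $k$. Then $T_k=R$ by (7). By Propositions 2 and 5, the operator $h=Q^k-L$ satisfies
$$bh+hb=1-\iota\rho,\qquad\|h_n\|\le c(n,k)+n+1.$$

**(a)⇒(c).** Take $\rho$ from Proposition 5 and put $M_*=\ker\rho$. Then
$$C_*(S)=\iota C_*^{\rm gp}(S)\oplus M_*,$$
and both summands are closed and invariant under $b$, $b'$ and $t$. The complex $(M_*,b)$ is exact by the homotopy just constructed. The complex $(M_*,b')$ is exact by Theorem B(i), being a direct summand of an exact complex.

Put $I_*=(1-t)M_*$ and $M^\lambda_*=M_*/I_*$. In degree $n$ put $N=1+t+\dots+t^n$. Then $N/(n+1)$ is a bounded projection of $M_n$ with kernel $I_n$ and range $\ker(1-t)$. In particular, $I_n$ is closed. The standard identities $b(1-t)=(1-t)b'$ and $b'N=Nb$ [Lo, §2.1] give short exact sequences of complexes
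$$0\to I_*\to(M_*,b)\to M_*^\lambda\to0,\qquad 0\to M_*^\lambda\xrightarrow{\,N\,}(M_*,b')\xrightarrow{1-t}I_*\to0.$$
Thus $H_n(M^\lambda_*)\cong H_{n-1}(I_*)\cong H_{n-2}(M_*^\lambda)$ for all $n$. These groups vanish in negative degrees, so $M_*^\lambda$ is exact.

The dual of an exact complex of Banach spaces is exact. Hence $\iota$ induces isomorphisms in all four theories, with inverses induced by $\rho$. Both $\iota$ and $\rho$ are contractive, so the isomorphisms are isometric.

Each of (b) and (c) clearly implies both (d) and (e).

**(d)⇒(a).** The map $C_0^{\rm gp}(S)\oplus C_1(S)\to C_0(S)$, $(\xi,\eta)\mapsto\iota\xi+b\eta$, is surjective. By the open mapping theorem there is a constant $C$ such that each $a\in S$ can be written $a=\iota\xi+b\eta$ with $\|\eta\|\le C$.

For $m\geq1$ consider the bounded function $\phi_m=\min(\operatorname{ind},m)-1$. It vanishes on subgroups, and $\|\delta\phi_m\|\le1$ by Lemma 4(iii). Hence $\phi_m(a)=\langle\delta\phi_m,\eta\rangle\le C$ for all $m$. So $\operatorname{ind}a\le C+1$.

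**(e)⇒(a).** Injectivity in degree zero gives $\chi=0$, so $S$ is an epigroup. By Lemma 4(iii),
$$\psi(x,y)=\operatorname{ind}(xy)-\operatorname{ind}(yx)$$
is a bounded $1$-cocycle, and $\iota^*\psi=0$. Injectivity in degree one gives $\psi=\delta f$ with $f\in\ell^\infty(S)$. Then $\operatorname{ind}-f$ is constant on the components of $\Gamma$. By (8) with $k=\operatorname{ind}a$, the element $a$ lies in the same component as $a^\omega a$, which has index $1$. Therefore $\operatorname{ind}a\le1+2\|f\|$. ∎

### Proof of Theorem B(ii)

Suppose $S$ is an epigroup. By (7), $T_k\to R$ on every basis vector. All these operators are contractions, so $T_kz\to Rz$ in norm for every $z\in C_n(S)$.

If $z$ is a cycle, then $z-T_kz=bQ^kz$ for every $k$, and $Rz-\iota\rho z=-bLz$. Hence $z-\iota\rho z\in\overline{\operatorname{im}b}$. So $\iota$ and $\rho$ induce mutually inverse contractions on reduced homology.

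If $S$ is not an epigroup, then $\chi$ is a nonzero bounded functional that vanishes on $\iota C_0^{\rm gp}(S)+\overline{bC_1(S)}$. So $\iota$ is not surjective on reduced homology in degree zero. ∎

**Remark.** The unitized and reduced algebras considered in [GGW] are covered too. The unitization of $\ell^1(S)$ is $\ell^1(S^1)$, and $S^1$ inherits our hypotheses from $S$. If $S$ has a zero $\emptyset$, then $\sigma$, $Q^k$, $L$ and $\iota\rho$ preserve the closed span of the tuples having an entry $\emptyset$. For $Q^k$ this holds because the factors $s(j,j')$ in an evaluated tuple cover a full period of $s$. So, under (a), conclusions (b) and (c) pass to $\ell^1(S)/\mathbb C\emptyset$, with the class $D=\{\emptyset\}$ omitted.

## 6. Proof of Corollary C

We need two standard facts with constants that do not depend on the group. The first uses the supremum argument of Despić and Ghahramani [DG].

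**Lemma 6.** *Let $S$ be a monoid with group of units $U$, and let $\psi\in\ell^\infty(S^2)$. There is $f\in\ell^\infty(S)$ with $\|f\|\le2\|\psi\|$ and*
$$|(\psi-\delta f)(w,z)|\le2\|\delta\psi\|\qquad(w\in S,\ z\in U).$$

*Proof.* Suppose first that $\psi$ is real, and put $f(a)=\sup_{y\in U}\psi(ay^{-1},y)$. For $y,z\in U$,
$$\psi(wy^{-1},yz)=\psi(w,z)+\psi(zwy^{-1},y)-\delta\psi(wy^{-1},y,z).$$
Taking suprema over $y$ gives $|f(wz)-\psi(w,z)-f(zw)|\le\|\delta\psi\|$. In general, treat the real and imaginary parts separately. ∎

**Lemma 7.** *If $G$ is an amenable group, $n\geq1$ and $\phi\in\ell^\infty(G^{n+1})$ is a cocycle, then $\phi=\delta\psi$ for some $\psi$ with $\|\psi\|\le\|\phi\|$.*

*Proof.* For $z\in G$ put $\eta_z(g_0,\dots,g_m)=(g_0z^{-1},z,g_1,\dots,g_m)$. For $g\in G^{n+1}$ we have
$$b\eta_zg=g-\eta_{zg_1}d_0g-\sum_{r=1}^n(-1)^r\eta_zd_rg.$$
Apply $\phi$, and then a right-invariant mean $\mathsf m$ in the variable $z$. This gives $\phi=\delta\psi$, where $\psi(g')=\mathsf m_z\,\phi(\eta_zg')$ for $g'\in G^n$. ∎

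By Theorem A, $HH^*(S)$ is isometrically the cohomology of the $\ell^\infty$-product of the cochain complexes of the groups $G_D$. Part (i) follows by applying Lemma 6 in each factor. Part (iii) follows by applying Lemma 7 in each amenable factor.

For (ii), Lemma 6 shows that a $2$-coboundary $\phi=\delta\psi$ on a group has a primitive $\psi-\delta f$ of norm at most $2\|\phi\|$. So the space of $2$-coboundaries is closed in each factor. Also, the $2$-coboundaries of the product are exactly the bounded families of $2$-coboundaries. The quotient of the $\ell^\infty$-product of the cocycle spaces by this subspace is isometrically the $\ell^\infty$-product of the quotients. ∎

## 7. Proof of Theorem D

### 7.1 The equivalences

Bounded index implies weak amenability by Corollary C. Weak amenability implies cyclic amenability because every $0$-cochain is cyclic.

Suppose that $HC^1(S)=0$. Choose a base point in each component of $\Gamma$, and let $\lambda(a)$ be the distance from $a$ to the base point of its component. Then $(x,y)\mapsto\lambda(xy)-\lambda(yx)$ is a bounded cyclic $1$-cocycle. So it equals $\delta f$ for some bounded $f$. Since $\lambda-f$ is constant on components, $\lambda\le2\|f\|$. Hence there is an integer $d$ bounding the diameters of all components.

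Fix $a\in S$, and put $g=a^{d+1}$ and $c=(g^2)^*a$. By (8), $a$ and $c$ are at distance at most $d$. Repeated use of $(yx)^{j+1}=y(xy)^jx$ along a path from $c$ to $a$ gives $g\in S^1cS^1$. Since $S$ is regular, $(g^2)^*\in Sg^2$. Therefore
$$g\in S^1g^2S^1.\tag{9}$$

By regularity there are idempotents $e,e'$ with $eS^1=gS^1$ and $e'S^1=g^2S^1$. Then $ee'=e'$. The element $e'e$ is an idempotent generating the same right ideal as $e'$. Replacing $e'$ by it, we may assume $ee'=e'e=e'$.

By (9), $e=pe'q$ for some $p,q\in S^1$. The elements $u=epe'$ and $v=e'qe$ lie in $eSe$ and satisfy $uv=e$. If $vu\neq e$, they generate a bicyclic monoid [CP, Lemma 1.31], contrary to hypothesis. So $e=vu\in e'S$, which gives $gS^1=g^2S^1$.

By symmetry, (9) also gives $S^1g=S^1g^2$. By (2), $g$ lies in a subgroup. Thus $\operatorname{ind}a\le d+1$ for every $a\in S$. ∎

### 7.2 A weakly amenable example containing the bicyclic monoid

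Let $U$ be the group of increasing homeomorphisms of $\mathbb R$, each extended to fix $-\infty$. Put
$$S=[-\infty,\infty)\times U,\qquad (x,g)(y,h)=(x\vee gy,\ gh).$$
This is an inverse monoid. Its idempotents are the elements $e_x=(x,1)$, and they form a chain. We identify $U$ with the group of units $\{-\infty\}\times U$, so that $(x,g)=e_xg$.

Let $g_0(x)=x+1$. The elements $u=(0,g_0^{-1})$ and $v=(1,g_0)$ lie in $e_0Se_0$, and $uv=e_0\ne e_1=vu$. So they generate a bicyclic monoid. An element $(x,g)$ of a subgroup must satisfy $gx=x$, so $v$ has infinite index.

Let $\psi$ be a bounded $1$-cocycle, so that
$$\psi(a,cc')=\psi(ac,c')+\psi(c'a,c)\qquad(a,c,c'\in S).$$
By Lemma 6 we may subtract a coboundary and assume that $\psi(\cdot,h)=0$ for all $h\in U$. We show that then $\psi=0$. The cocycle identity gives
$$\psi(a,hc)=\psi(ah,c),\qquad\psi(a,ch)=\psi(ha,c)\qquad(h\in U).\tag{10}$$
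So it suffices to prove that $\psi(a,e)=0$ for all $a\in S$ and $e\in E(S)$.

A finite set $E_0$ of idempotents spans an algebra isomorphic to $\mathbb C^{|E_0|}$, and every derivation from such an algebra is inner. So $\psi$ agrees with a coboundary on $S\times E_0$. It follows that $ae-ea\mapsto\psi(a,e)$ is a well-defined linear functional on the algebraic span of these differences. Extending it, we obtain a possibly unbounded function $F:S\to\mathbb C$ with
$$\psi(a,e)=F(ae)-F(ea)\qquad(a\in S,\ e\in E(S)).$$
By (10), $\psi(hah^{-1},heh^{-1})=\psi(a,e)$ for $h\in U$. Hence the function $\kappa_h(a)=F(hah^{-1})-F(a)$ satisfies $\kappa_h(ae)=\kappa_h(ea)$. For $a=(y,g)$ we have
$$ae_x=(y\vee gx,\ g),\qquad e_xa=(y\vee x,\ g).\tag{11}$$

Fix $g\in U$ and a component $O$ of $\{x\in\mathbb R:gx\ne x\}$. Choose an increasing coordinate $O\cong\mathbb R$ in which $g$ is translation by $1$ or by $-1$. If $y\le y'\le y+1$ in this coordinate, then the two elements in (11) are $(y,g)$ and $(y',g)$ for a suitable $x$. Namely, take $x=y'-1$ in the first case and $x=y'$ in the second. So $\kappa_h(\cdot,g)$ is constant on $O$ for every $h\in U$.

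Given $y<y'<y+1$ in $O$, choose $z$ with $z<y<y'<z+1$. There is an increasing homeomorphism $h$ of $O$ that commutes with translation by $1$, fixes $z$, and sends $y$ to $y'$. Extend it by the identity outside $O$. Then $h\in U$ commutes with $g$, so
$$F(y',g)-F(y,g)=\kappa_h(y,g)=\kappa_h(z,g)=0.$$
Thus $F(\cdot,g)$ is constant on $O$.

Finally, take arbitrary $x$ and $y$. If $y\vee gx\neq y\vee x$, then $gx\neq x$, and both points lie in the closed interval between $x$ and $gx$. That interval lies in a single component $O$. By (11), $\psi(a,e_x)=0$ in every case. So $\psi=0$, and $\ell^1(S)$ is weakly amenable. ∎
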